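\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1 in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\df}[1]{\emph{\textbf{\textcolor{blue}{#1}}}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\pr}{\textnormal{pr}}
\newcommand{\T}{\textnormal{\textsf{T}}}
\newcommand{\lt}{\operatorname{left}}
\newcommand{\rt}{\operatorname{right}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ci}{{\circ}}
\newcommand{\st}{{*}}

\title{A short proof and an exact formula for promotion orbit lengths\\ on 2-row tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

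\begin{document}

\maketitle

\begin{abstract}
Pierson sorted the 2-row standard Young tableaux with $n$ boxes into classes according to the lengths of certain runs in the bottom row, and showed that when the difference between the row lengths is at least the longest run length, each class is closed under promotion and its orbit lengths divide a monic polynomial in $n$. We give a short, self-contained proof of this theorem. Using an encoding borrowed from the box-ball system, we attach to a tableau one word for each run length, in such a way that promotion rotates each word. A full orbit then produces pairs of commuting words, and counting their letters gives a linear system for the orbit length. Pierson's polynomial is the determinant of this system, and the same calculation gives the exact length of each of these orbits.
\end{abstract}

\section{Introduction}

Sch\"utzenberger's promotion \cite{Sch72} permutes the standard Young tableaux of a given shape. On a rectangle its order divides the number of boxes (see Haiman \cite{Hai92}), and Rhoades \cite{Rho10} determines the number of orbits of each length through a cyclic sieving theorem. Petersen, Pylyavskyy, and Rhoades \cite{PPR09} describe the 2-row and 3-row rectangles in terms of rotating matchings and webs, and Catania, Kendrick, Russell, and Tymoczko \cite{CKRT26} compute the orbit length of an individual rectangular tableau. Two rows of different lengths can behave much more wildly: Striker \cite{Str17} records that promotion has order 7,554,844,752 on the shape $(8,6)$.

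Pierson \cite{Pie25} finds structure in the 2-row case by dividing the bottom row into runs and placing the runs of each length on a circular track. The main theorem of that paper, \cite[Theorem 5.2.1]{Pie25}, says that promotion rotates the tracks, and that the orbit lengths divide the number $P_d$ of valid ways to position them. Its proof, the only one we know of, constructs an inverse map that merges tracks into a tableau, follows nested runs through several cases as they wrap around, and compares neighboring orbits to show that they are equally long. We replace these steps by one identity between words, equation \eqref{eq:conj} below, and by the fact that commuting words are powers of a common word. That fact is the only outside result we need.

Our encoding comes from the box-ball system of Takahashi and Satsuma \cite{TS90}, in which Pierson's runs correspond to solitons. Deleting innermost arcs while recording where the shortest solitons stood is the 10-elimination of Yoshihara, Yura, and Tokihiro \cite{YYT03}; see also the slot diagrams of Ferrari, Nguyen, Rolla, and Wang \cite{FNRW21} and the tree decompositions of Ferrari and Gabrielli \cite{FG19}. Lemma \ref{lem:shift} is a finite-word form of the linearization of that system \cite{Tak05}, and we prove it by the method of Kakei, Nimmo, Tsujimoto, and Willox \cite[\S2.2]{KNTW18}, who compare 01-elimination with 10-elimination. Our formula for the orbit length is an analogue of the period formulas for the periodic box-ball system in \cite{YYT03} and in Kuniba, Takagi, and Takenouchi \cite{KTT06}, whose matrix differs from ours only on the diagonal. What we add is the application to promotion and the argument with commuting words.

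\subsection{Main results and organization}

The sections are arranged as follows:
\begin{itemize}
\item In \S\ref{sec:background}, we describe promotion in terms of binary words and set up notation for diagrams of arcs.
\item In \S\ref{sec:statement}, we recall Pierson's tracks and state Theorem \ref{thm:main}. It contains Pierson's theorem, and it also expresses $P_d$ as a determinant and gives the exact orbit lengths. One choice in the printed definition of the arc diagram has to be corrected for the theorem to hold, as we explain in Remark \ref{rem:correction}.
\item In \S\ref{sec:words}, we encode a diagram by one word for each run length, and show in Lemma \ref{lem:shift} that pairing the bottom-row entries to the left or to the right gives the same words up to a shift.
\item In \S\ref{sec:proof}, we prove Theorem \ref{thm:main}.
\end{itemize}

\subsection{Future directions}

On the shape $(8,6)$, the orbits covered by Theorem \ref{thm:main} have lengths $4$, $13$, and $28$, so most of the order quoted above comes from other orbits.

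\begin{question}
Is there a similar formula for the 2-row tableaux that do not satisfy the hypothesis of Theorem \ref{thm:main}?
\end{question}

\begin{question}
Can the box-ball system with several colors be used in the same way for tableaux with more rows, for instance toward the quasipolynomial conjecture \cite[Conjecture 1.2.1]{Pie25}?
\end{question}

\section{Background}\label{sec:background}

\subsection{2-row tableaux and promotion}

We write $T[n]$ for the 2-row standard Young tableau with $n$ boxes and nonempty bottom row $T$, and we put $\delta=n-2|T|$. The entries of $T$ are called \df{dots} and the other numbers in $\{1,\dots,n\}$ are called \df{spaces}. We identify $T[n]$ with the binary word $w$ having a $1$ at each dot and a $0$ at each space. The \df{path} of a binary word starts at level $0$ and steps up for each $0$ and down for each $1$, and the \df{level} of the number $t$ is the level reached after $t$ steps. The words of tableaux are \df{ballot words}, meaning that their paths never go below level $0$, and their final level is $\delta$.

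\df{Promotion} $\Pro$ deletes the entry $1$, slides the empty box out by jeu-de-taquin, subtracts $1$ from every entry, and puts $n$ in the vacated box. We write $\pr(w)$ for the length of the orbit of $w$. The empty box drops to the bottom row at the first $m$, if there is one, such that the first $m$ columns contain $1,\dots,2m$. This gives the following rule.
\begin{enumerate}[label=(P)]
\item If the path of $w$ returns to level $0$, change the letter at its first return from $1$ to $0$, delete the first letter, and append a $1$. Otherwise, delete the first letter and append a $0$.
\end{enumerate}

\subsection{Diagrams and runs}

A \df{diagram} $A$ is a row of $|A|$ points, some of them joined in pairs by noncrossing arcs, with no unpaired point under an arc. We multiply diagrams by concatenation. Every diagram factors uniquely into \df{blocks}, where a block is either an unpaired point $\ci$ or an outermost arc with everything under it. An arc with nothing under it has \df{height} $1$, and any other arc has height one more than the highest arc under it. The height of a diagram is the largest height of an arc.

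Let $\lt(A)$ be the binary word with $1$'s exactly at the left endpoints of the arcs of $A$, and let $\rt(A)$ be the one with $1$'s exactly at the right endpoints. Conversely, if $w$ is a ballot word, pairing each $1$ with an earlier $0$ in the manner of brackets gives a diagram $L(w)$. If the path of $w$ never goes above its final level, pairing each $1$ with a later $0$ gives a diagram $R(w)$. We have $L(uv)=L(u)L(v)$ and $R(uv)=R(u)R(v)$ whenever the right sides are defined.

We call $w$ a \df{strip word} if its path stays between level $0$ and its final level $\delta$. Then $L(w)$ and $R(w)$ are both defined, and both have height at most $\delta$, since $m$ nested arcs force the path to drop by $m$ levels.

Following \cite[\S5.1]{Pie25}, a \df{rainbow} is a maximal family of nested arcs whose endpoints are consecutive. To divide the arcs of a diagram into \df{runs}, we repeatedly take a sequence of adjacent rainbows and delete all but one largest rainbow. Each deleted rainbow is a run, as is each rainbow left at the end, and the \df{length} of a run is its number of arcs. Ties may be broken in any way, but we fix one choice for each diagram. Deleting a rainbow that is adjacent to one at least as large does not change the height of any other arc, so:
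\begin{enumerate}[label=(R)]
\item A run of length $\ell$ consists of arcs of heights $1,\dots,\ell$, each lying directly under the next.
\end{enumerate}
This is the only property of runs that we use. It implies that any other arc under the top arc of a run belongs to a shorter run, and that the longest run length is the height of the diagram.

\section{Orbit lengths for 2-row Young tableaux}\label{sec:statement}

\subsection{The runs and tracks of a tableau}\label{subsec:tracks}

The \df{arc diagram} of a tableau $w$ is built as follows \cite[\S5.1]{Pie25}:
\begin{enumerate}
\item Pair dots with later spaces in the manner of brackets. If no dot is left over, then $w$ is a strip word and its arc diagram is $R(w)$.
\item Otherwise, suppose $c$ dots are left over, the smallest being $b$. Then $b-1$ has level $c+\delta$. Let $j$ be the largest space below $b$ that has level $c$. Erase the arcs meeting $1,\dots,j$ and move these numbers to the end of the row.
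\item Pair the dots among $1,\dots,j$ with earlier spaces in the manner of brackets. This leaves $c$ spaces among $1,\dots,j$, the last of which is $j$. Join the $c$ leftover dots to them by nested arcs.
\end{enumerate}
For $\ell_1>\dots>\ell_d\ge1$ and $r_1,\dots,r_d\ge1$, let $\T(n,\vec\ell,\vec r)$ be the set of tableaux with $n$ boxes whose arc diagram has $r_i$ runs of length $\ell_i$ for each $i$, and no other runs. Put
\[
n_i=n-\ell_i-2\sum_{j\ne i}r_j\min(\ell_i,\ell_j).
\]
To form the \df{$\boldsymbol{i}$th track} of such a tableau \cite[\S5.3]{Pie25}, list $1,\dots,n$ in increasing order, skip the endpoints of the innermost $\min(\ell_i,\ell_j)$ arcs of every run of length $\ell_j\neq\ell_i$, and then skip the first $\ell_i$ remaining spaces. We record the $n_i$ numbers that are left as a binary word, with $1$'s exactly at the dots of the runs of length $\ell_i$.

Under the hypothesis of Theorem \ref{thm:main}, we will see that this word, read cyclically, has $r_i$ strings of $\ell_i$ ones, each followed by at least $\ell_i$ zeros. It is therefore described by the \df{position} $p_i\in\mathbb{Z}/n_i\mathbb{Z}$ where a chosen run starts, together with the \df{gap sequence} of distances from the start of each run to the start of the next. In general, a gap sequence for the $i$th track is any list of $r_i$ integers that are at least $2\ell_i$ and sum to $n_i$.

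Say that the $i$th track is \df{$\boldsymbol{a}$-close} if one of its runs ends at one of the positions $-a+1,\dots,a$ modulo $n_i$. Given a gap sequence for every track, a position sequence $(p_1,\dots,p_d)$ is \df{valid} if there are no $i<j$ such that the $i$th and $j$th tracks are both $\ell_j$-close \cite[\S5.2]{Pie25}.

\subsection{Characterization of the orbits (Theorem \ref{thm:main})}

Let $F$ be the $d\times d$ matrix with
\[
F_{ii}=n_i,\qquad F_{ij}=2r_j\min(\ell_i,\ell_j)\quad (j\ne i),
\]
and let $(y_1,\dots,y_d)^{\mathsf t}=\adj(F)\mathbf{1}$, where $\adj(F)$ is the adjugate and $\mathbf 1$ is the all-ones vector. For fixed $\vec\ell$ and $\vec r$, the determinant of $F$ is a monic polynomial in $n$ of degree $d$.

\begin{theorem}\label{thm:main}
Suppose that $n_i\ge 2r_i\ell_i$ for all $i$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item The set $\T(n,\vec\ell,\vec r)$ is closed under promotion. At each step, every track either rotates one place to the left or stays still, so the gap sequences can be chosen to be constant along each orbit.
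\item For every choice of gap sequences, the number $P_d(n,\vec\ell,\vec r)$ of valid position sequences equals $\det F$.
\item Every orbit length in $\T(n,\vec\ell,\vec r)$ divides $P_d(n,\vec\ell,\vec r)$. More precisely, if exactly $s_i$ of the $r_i$ cyclic shifts of the $i$th gap sequence of $w$ leave it unchanged, then
\[
\pr(w)=\frac{\det F}{\gcd(s_1y_1,\dots,s_dy_d)}.
\]
\end{enumerate}
\end{theorem}

Apart from the two formulas, this is \cite[Theorem 5.2.1]{Pie25}. The hypothesis has a simple meaning. The numbers
\[
q_i:=n_i-2r_i\ell_i=n-\ell_i-2\sum_{j=1}^d r_j\min(\ell_i,\ell_j)
\]
satisfy $q_i\ge\delta-\ell_i$, with equality for $i=1$. So the hypothesis says exactly that $\ell_1\le\delta$, that is, that the arc diagram has height at most $\delta$.

\begin{example}
The running example of \cite{Pie25} has $n=20$, $\vec\ell=(3,1)$, and $\vec r=(2,2)$. Here $F=\left(\begin{smallmatrix}13&4\\4&15\end{smallmatrix}\right)$ and $(y_1,y_2)=(11,9)$. Both track lengths are odd, so $s_1=s_2=1$, and the orbit has length $179$.
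\end{example}

\begin{remark}\label{rem:correction}
As printed, \cite[\S5.1]{Pie25} takes $j$ to be the \emph{smallest} number of level $c$. This is a slip. For $n\ge6$ it would split $T=\{2,n\}$ into two runs of length $1$, while promotion sends $T$ to the single run $\{n-1,n\}$, so closure would fail. Our choice of $j$ gives the wraparound runs of \cite[Definition 4.1.1]{Pie25} and the diagrams used in the proof of \cite[Lemma 5.5.1]{Pie25} and in the examples there.

We also note that valid position sequences enter the theorem only through their number. The proof in \cite{Pie25} matches them with tableaux, but we neither use nor assert that correspondence. It needs adjusting when rainbows tie: for $T=\{2,4,8\}$ and $n=8$, both runs end at position $1$ of their tracks.
\end{remark}

\section{Encoding diagrams by words}\label{sec:words}

\subsection{One word for each run length}

Let $A$ be a diagram, divided into runs in any way that satisfies (R), and let $k\ge1$. As in the definition of the tracks, we \df{skip} the endpoints of the innermost $\min(k,\ell)$ arcs of every run of length $\ell\ne k$. Each run of length $k$ then occupies $2k$ consecutive unskipped points. Replace each of these runs by one letter $\st$ and every other unskipped point by the letter $\ci$, and call the resulting word $\tau_k(A)$.

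Let $\partial A$ be the diagram obtained by deleting the arcs of height $1$ and their endpoints. This lowers every other height by $1$ and shortens every run by $1$. Hence $\tau_k(A)=\tau_{k-1}(\partial A)$ for $k\ge2$, and the letters $\ci$ of $\tau_k(A)$ are the points of $\partial^kA$.

\begin{lemma}\label{lem:encoding}
The words $\tau_k(A)$ do not depend on the choice of runs, and $\tau_k(AB)=\tau_k(A)\tau_k(B)$. The map $A\mapsto(\partial A,\tau_1(A))$ is a bijection from diagrams to pairs $(B,z)$, where $B$ is a diagram and $z$ is a word in $\ci$ and $\st$ containing $|B|$ letters $\ci$.
\end{lemma}

\begin{proof}
The diagrams $A$ with $\partial A=B$ are obtained by inserting any number of adjacent arcs of height $1$ into each of the $|B|+1$ slots before, between, and after the points of $B$, with at least one in each slot enclosed by an arc of height $1$ in $B$. By (R), exactly one of the arcs in such an enclosed slot belongs to a longer run, and all the other inserted arcs are runs of length $1$. So a slot with $m$ inserted arcs contributes $\st^{m-1}$ to $\tau_1(A)$ if it is enclosed, and $\st^m$ otherwise. This proves the bijection and shows that $\tau_k=\tau_1\partial^{k-1}$ is independent of choices. Multiplicativity holds because each run lies within one block.
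\end{proof}

\begin{lemma}\label{lem:root}
Suppose $A$ has at least one arc, and $\tau_k(A)$ is an $e$th power for every run length $k$ of $A$. Then $A$ is an $e$th power.
\end{lemma}

\begin{proof}
We show that $\partial^kA$ is an $e$th power by downward induction on $k$. If $k$ is the height of $A$, then $\partial^kA$ has no arcs, and its number of points is the number of letters $\ci$ in $\tau_k(A)$, which is a multiple of $e$. Now suppose $k\ge1$ and $\partial^kA=B^e$. Then $\tau_k(A)=z^e$ for a word $z$ with $|B|$ letters $\ci$, where we take $z=\ci^{|B|}$ if $k$ is not a run length. Let $C$ correspond to $(B,z)$ in Lemma \ref{lem:encoding}. Both $C^e$ and $\partial^{k-1}A$ correspond to $(B^e,z^e)$, so they are equal.
\end{proof}

\subsection{Pairing to the left and pairing to the right}

\begin{lemma}\label{lem:shift}
Let $w$ be a strip word with final level $\delta$, and let $1\le k\le\delta$. There is a word $\gamma_k(w)$ such that
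\[
\tau_k(L(w))=\gamma_k(w)\,\ci^k\qquad\text{and}\qquad\tau_k(R(w))=\ci^k\,\gamma_k(w),
\]
and the first $k$ letters of the latter word come from unpaired points of $R(w)$.
\end{lemma}

\begin{proof}
Since $\delta\ge1$, the word $w$ starts and ends with $0$. Form $w'$ by shortening each maximal string of equal letters by one. Deleting all factors $01$ from $w$ leaves $w'0$, and deleting all factors $10$ leaves $0w'$. The paths of these two words stay between $0$ and $\delta$, so $w'$ is a strip word with final level $\delta-1$, and
\[
\partial L(w)=L(w')\,\ci,\qquad \partial R(w)=\ci\,R(w').
\]
By iterating, $\partial^kR(w)$ starts with $k$ unpaired points. For $k\ge2$ we can take $\gamma_k(w)=\gamma_{k-1}(w')$ by induction, so only the case $k=1$ remains.

Cut $w$ between every two equal neighboring letters, obtaining alternating pieces $f_1,\dots,f_p$. The points of $\partial L(w)$ are the $0$'s just before a cut, the $1$'s just after a cut, and the final $0$. Thus there is one for each cut and one at the end. Each piece has the form $f=1^a(01)^m0^b$ with $a,b\in\{0,1\}$, and its $m$ factors $01$ fill one slot of $\partial L(w)$. That slot is enclosed exactly when $a=b=0$. (The first piece cannot have $a=b=0$, since $w$ is a ballot word ending in $0$.) In every case, $f$ contributes $\lfloor(|f|-1)/2\rfloor$ letters $\st$. Writing $z_i=\lfloor(|f_i|-1)/2\rfloor$, we get
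\[
\tau_1(L(w))=\st^{z_1}\ci\,\st^{z_2}\ci\cdots\st^{z_p}\ci.
\]
The reversal of $w$ is also a strip word, and its diagram $L$ is the mirror image of $R(w)$. Applying the same formula to it gives $\tau_1(R(w))=\ci\st^{z_1}\,\ci\st^{z_2}\cdots\ci\st^{z_p}$, as needed.
\end{proof}

In particular, $L(w)$ and $R(w)$ have the same run lengths, with one letter $\st$ in $\gamma_k(w)$ for each run of length $k$. When $k$ is understood, write $[z]$ for the binary word obtained from $z$ by replacing $\ci$ with $0$ and $\st$ with $1^k0^k$. The dots of a strip word $w$ are the left endpoints of $R(w)$, so Lemma \ref{lem:shift} shows that
\begin{equation}\label{eq:striptrack}
\text{the $i$th track of a strip word $w$ is }[\gamma_{\ell_i}(w)].
\end{equation}

\begin{example}
The word $w=00110100$ has pieces $0$, $01$, $1010$, $0$, so $\gamma_1(w)=\ci\ci\st\ci$. Also $w'=010$, so $\gamma_2(w)=\gamma_1(010)=\st$. The two tracks are $1100$ and $00100$.
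\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove the three parts in order. The main idea is to pass from one strip word in an orbit to the next, which moves a single block from the front of the word to the back.

\subsection{Promoting one block at a time}

Let $w$ be a strip word with final level $\delta\ge1$, and let $E$ be the first block of $L(w)$. Write
\[
w=\rt(E)\,v\qquad\text{and put}\qquad w^+=v\,\lt(E).
\]

\begin{lemma}\label{lem:conj}
The word $w^+$ is a strip word with the same run lengths as $w$, and for $1\le k\le\delta$,
\begin{equation}\label{eq:conj}
\gamma_k(w)\,\tau_k(E)=\tau_k(E)\,\gamma_k(w^+).
\end{equation}
\end{lemma}

\begin{proof}
If $E=\ci$, then $v$ is a strip word with final level $\delta-1$, so $w^+=v0$ is a strip word. We have $L(w)\,\ci=\ci\,L(w^+)$, and applying $\tau_k$ gives \eqref{eq:conj}. Otherwise $v$ is a strip word with final level $\delta$ and $E$ has height at most $\delta$, so $w^+$ is again a strip word. Now $L(w)=E\,L(v)$ and $R(w^+)=R(v)\,E$, so Lemma \ref{lem:shift} gives
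\begin{equation}\label{eq:ends}
\gamma_k(w)=\tau_k(E)\,\gamma_k(v),\qquad\gamma_k(w^+)=\gamma_k(v)\,\tau_k(E),
\end{equation}
and \eqref{eq:conj} follows. Counting the letters $\st$ in \eqref{eq:conj} shows that the run lengths agree.
\end{proof}

\begin{lemma}\label{lem:block}
We have $\Pro^{|E|}(w)=w^+$. For $0<t<|E|$, the word $\Pro^t(w)$ is not a strip word, and its arc diagram is $R(w^+)$. Every tableau whose arc diagram has height at most $\delta$ is of the form $\Pro^t(w)$ for some strip word $w$ and some $0\le t<|E|$.
\end{lemma}

\begin{proof}
If $E=\ci$, then (P) gives $\Pro(w)=w^+$, so suppose $E$ has an arc. For $0\le t\le|E|$, cut $E$ after its $t$th point, and let $c$ be the number of arcs that are cut. Let $\alpha_t$ consist of the first $t$ letters of $\lt(E)$. Let $\beta_t$ consist of the last $|E|-t$ letters of $\rt(E)$, with the right endpoints of the cut arcs changed to $0$. Put
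\[
w_t=\beta_t\,v\,\alpha_t,
\]
so that $w_0=w$ and $w_{|E|}=w^+$. Along $\beta_t$, the level of $w_t$ is the number of cut arcs already closed plus the number of uncut arcs currently open, so it lies between $0$ and $c+\delta$ and ends at $c$. Along $v$ it lies between $c$ and $c+\delta$. Along $\alpha_t$ it is $c+\delta$ minus the number of arcs currently open, so it also lies between $c$ and $c+\delta$.

Let $t<|E|$. If point $t+1$ of $E$ is a left endpoint, then the path of $w_t$ first returns to level $0$ at the other end of that arc. If it is a right endpoint, then its arc is cut, and the path never returns to level $0$. In both cases (P) gives $\Pro(w_t)=w_{t+1}$.

For $0<t<|E|$, the outer arc of $E$ is cut, so $c\geq1$ and $w_t$ is not a strip word. Its path is at its highest level at the end of $v$. Hence the dots left over in step 1 of \S\ref{subsec:tracks} are the left endpoints of the cut arcs, and $b$ is the first position of $\alpha_t$. Since $\beta_t$ ends with a space of level $c$ and the path does not go below $c$ along $v$, we have $j=|\beta_t|$. The arc diagram is therefore $R(v)E=R(w^+)$.

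Conversely, take a tableau that is not a strip word and whose arc diagram has height at most $\delta$, and let $b,c,j$ be as in \S\ref{subsec:tracks}. Let $v$ be the factor in positions $j+1,\dots,b-1$. Along $v$ the path goes from level $c$ to level $c+\delta$. It does not go higher, because every dot of $v$ is paired within $v$, and it does not go lower, by the maximality of $j$. So $v$ is a strip word with final level $\delta$. Since $b$ is joined to $j$, the points $b,\dots,n,1,\dots,j$ form a block $E$, of height at most $\delta$. Thus $\rt(E)\,v$ is a strip word, and the tableau is $\beta_tv\alpha_t$ with $t=n-b+1$.
\end{proof}

\begin{lemma}\label{lem:rotate}
Let $k=\ell_i$ be a run length of $w$, and let $0\le t<|E|$. In passing from $\Pro^t(w)$ to $\Pro^{t+1}(w)$, the $i$th track stays still if point $t+1$ of $E$ is skipped in forming $\tau_k(E)$, and otherwise rotates one place to the left.
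\end{lemma}

\begin{proof}
For $E=\ci$, this follows from \eqref{eq:striptrack} and \eqref{eq:conj}. Otherwise, keep the notation of the previous proof, and use the runs chosen for $R(v)E$. The letters of $[\tau_k(E)]$ correspond to the unskipped points of $E$, so the cut after point $t$ splits this word as $e'e''$. It suffices to show that the $i$th track of $w_t$ is
\[
e''\,[\gamma_k(v)]\,e'.
\]
For $t=0$ and $t=|E|$, this follows from \eqref{eq:striptrack} and \eqref{eq:ends}. For other $t$, the track is obtained by removing the first $k$ spaces from $\tilde e\,0^k\,[\gamma_k(v)]\,e'$, where $\tilde e$ differs from $e''$ because the dots of $\beta_t$ are right endpoints. In particular, each complete run $1^k0^k$ of $e''$ appears in $\tilde e$ as $0^k1^k$. There are two cases.
\begin{itemize}
\item If the cut does not split a string of $1$'s, then $\tilde e\,0^k=0^ke''$. The initial string of $0$'s includes $k$ spaces, namely the left endpoints of the first complete run in $e''$ or, if there is none, the $k$ unpaired points from Lemma \ref{lem:shift}.
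\item If it does, then $e''=1^a0^kf$ with $0<a<k$, and $\tilde e\,0^k=0^a1^a0^{k-a}\,0^kf$. The first $k$ zeros are spaces of the run that was cut.
\end{itemize}
In both cases, removing the first $k$ spaces turns $\tilde e\,0^k$ into $e''$.
\end{proof}

By Lemma \ref{lem:block}, every promotion step starting in $\T(n,\vec\ell,\vec r)$ is one of the steps from a strip word $w$ to $w^+$. These steps preserve the run lengths by Lemmas \ref{lem:conj} and \ref{lem:block}, and they rotate or fix each track by Lemma \ref{lem:rotate}. Together with \eqref{eq:striptrack}, this also shows that the tracks have the form stated in \S\ref{subsec:tracks}. This proves part (1).

\subsection{Counting the valid position sequences}

Fix the gap sequences. Given $p_i$, let $I_i$ be the set of $a\in\{1,\dots,\ell_i\}$ such that the $i$th track is $a$-close. This set is either empty or an interval ending at $\ell_i$, and a position sequence is valid exactly when $I_1,\dots,I_d$ are pairwise disjoint. The gaps are at least $2\ell_i$, so for $a\le\ell_i$ exactly $2ar_i$ values of $p_i$ make the track $a$-close. Hence each possible left end of $I_i$ occurs for $2r_i$ values of $p_i$, and $I_i$ is empty for the other $q_i$ values.

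Let $S$ be the set of $i$ with $I_i\ne\varnothing$. For $i\in S$, let $\ell_i^S$ be the largest $\ell_j<\ell_i$ with $j\in S$, or $0$ if there is none. The intervals are disjoint exactly when each $I_i$ with $i\in S$ starts above $\ell_i^S$, so
\begin{equation}\label{eq:count}
P_d(n,\vec\ell,\vec r)=\sum_{S\subseteq\{1,\dots,d\}}\ \prod_{i\notin S}q_i\ \prod_{i\in S}2r_i(\ell_i-\ell_i^S).
\end{equation}
On the other hand, $F=\operatorname{diag}(q_1,\dots,q_d)+G$, where $G_{ij}=2r_j\min(\ell_i,\ell_j)$ for all $i$ and $j$. Therefore $\det F=\sum_S\det(G_S)\prod_{i\notin S}q_i$, where $G_S$ is the principal submatrix indexed by $S$. Subtracting from each row of $G_S$ the row below it gives a triangular matrix with diagonal entries $2r_i(\ell_i-\ell_i^S)$, so $\det F$ is the sum \eqref{eq:count}. This proves part (2). It also shows that $\det F>0$, since every term is nonnegative and the term with $S=\{1,\dots,d\}$ is positive.

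\subsection{Computing the orbit length}

Take an orbit in $\T(n,\vec\ell,\vec r)$, of length $M$. By Lemma \ref{lem:block}, it contains a strip word $u_0$. For $t\ge0$, let $u_{t+1}=u_t^+$ and let $E_{t+1}$ be the first block of $L(u_t)$. Let $m\ge1$ be least with $u_m=u_0$, and put
\[
U=E_1E_2\cdots E_m.
\]
No strip word occurs strictly between $u_t$ and $u_{t+1}$ in the orbit, so $|U|=M$. Every run length of $U$ is one of the $\ell_i$, because this holds for each $L(u_t)$.

Applying \eqref{eq:conj} $m$ times shows that $\gamma_{\ell_i}(u_0)$ commutes with $\tau_{\ell_i}(U)$. Every nonempty word is a power of a unique \df{primitive} word (one that is not a proper power), and the words commuting with it are the powers of that primitive word \cite[\S1.3]{Lot97}. By \eqref{eq:striptrack}, the exponent for $\gamma_{\ell_i}(u_0)$ is the number $s_i$ of rotational symmetries of the $i$th gap sequence. So there are primitive words $\pi_i$ and integers $a_i\ge0$ with
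\[
\gamma_{\ell_i}(u_0)=\pi_i^{s_i},\qquad\tau_{\ell_i}(U)=\pi_i^{a_i}.
\]
Put $x_i=a_i/s_i$. Then $U$ has $r_ix_i$ runs of length $\ell_i$, and $n_ix_i$ of its points are unskipped in forming $\tau_{\ell_i}(U)$. Adding the skipped points gives
\[
M=n_ix_i+\sum_{j\ne i}2\min(\ell_i,\ell_j)\,r_jx_j\qquad(1\le i\le d),
\]
which says that $Fx=M\mathbf 1$. Multiplying by $\adj(F)$, we obtain
\begin{equation}\label{eq:cramer}
a_i\det F=M\,s_iy_i\qquad(1\le i\le d).
\end{equation}

\begin{lemma}\label{lem:gcd}
We have $\gcd(a_1,\dots,a_d)=1$.
\end{lemma}

\begin{proof}
Since $Fx=M\mathbf 1\ne0$, some $a_i$ is nonzero, so $U$ has an arc. Let $e=\gcd(a_1,\dots,a_d)$. By Lemma \ref{lem:root}, $U$ is an $e$th power. The factorization into blocks is unique, so the sequence $E_1,E_2,\dots$ has period $m/e$. Iterating the identity $u_t\lt(E_{t+1})=\rt(E_{t+1})\,u_{t+1}$ shows that $u_t$ consists of the first $n$ letters of $\rt(E_{t+1}\cdots E_{t+n})$. Hence $u_{m/e}=u_0$, and $e=1$ by the minimality of $m$.
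\end{proof}

Taking the greatest common divisor over $i$ on both sides of \eqref{eq:cramer} now gives
\[
\det F=M\cdot\gcd(s_1y_1,\dots,s_dy_d).
\]
This proves part (3) and completes the proof of Theorem \ref{thm:main}. \qed

\begin{example}
Let $u_0=00110100$, so that $n=8$, $\vec\ell=(2,1)$, and $\vec r=(1,1)$. The strip words in its orbit are listed below, with the first block underlined. In each row, $\gamma_2(u_t)=\st$.
\[
\begin{array}{c|c|c|c|c}
t&u_t&\gamma_1(u_t)&\tau_1(E_{t+1})&\tau_2(E_{t+1})\\ \hline
0&\underline{0011}0100&\ci\ci\st\ci&\ci\ci&\st\\
1&\underline{01}001100&\st\ci\ci\ci&\st&\text{empty}\\
2&\underline{0011}0010&\ci\ci\ci\st&\ci\ci&\st\\
3&\underline{001011}00&\ci\st\ci\ci&\ci\st\ci&\st
\end{array}
\]
Reading down the last two columns gives $\tau_2(U)=\gamma_2(u_0)^3$ and $\tau_1(U)=\gamma_1(u_0)^2$. Thus $x=(3,2)^{\mathsf t}$, and with $F=\left(\begin{smallmatrix}4&2\\2&5\end{smallmatrix}\right)$ we get $Fx=16\cdot\mathbf 1$. The orbit length is indeed $4+2+4+6=16=\det F$.
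\end{example}

\end{document}
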